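\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\mult}{\mathrm{mult}}
\numberwithin{equation}{section}

\begin{document}

\title{Numerical Dimensions via Basepoint Free Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of \cite{lehmann13} asserts that seven definitions of the numerical dimension of a pseudo-effective divisor agree. This assertion is known to be false, so it cannot be proved as stated. We give a short proof of all the equalities and inequalities between the seven quantities that hold in general. The proof reads them off from a single sequence of basepoint free divisors. We also give two elementary counterexamples to the original statement.
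\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a pseudo-effective divisor on a complex projective variety $X$ of dimension $n$, and let $A$ be ample. If $L$ is nef, its positivity is governed by the intersection numbers $L^{k} \cdot A^{n-k}$. In general one must first discard the base locus of $L$. There are several ways to do so, and they lead to the numerical dimensions of \cite{nakayama04}, \cite{bdpp13}, and \cite{lehmann13}.

\cite{lehmann13} Theorem 1.1 states that seven such invariants are equal. \emph{That statement is false.} \cite{eckl16} found a gap in the proof, \cite{lesieutre22} showed that the numerical dimensions in the literature can differ, and \cite{cp21} and \cite{flt23} gave further counterexamples. Our goal is to prove the strongest comparison that is true, under the original hypotheses and by a direct argument.

We keep the numbering of \cite{lehmann13} Theorem 1.1. The diminished base locus $\mathbf{B}_{-}$, the restricted volume $\vol_{X|W}$, the positive part $P_{\sigma}$, and the positive product $\langle - \rangle$ are recalled in Section \ref{prelim}. The meaning of ``sufficiently ample'' is given in Definition \ref{suffample}.

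\begin{thrm} \label{main}
Let $L$ be a pseudo-effective $\mathbb{R}$-Cartier $\mathbb{R}$-divisor on a normal complex projective variety $X$ of dimension $n$, and fix a sufficiently ample Cartier divisor $A$. Call a subvariety $W \subset X$ \emph{eligible} if it is not contained in $\mathbf{B}_{-}(L) \cup \Supp(L) \cup \Sing(X)$. With $W$ running over eligible subvarieties, consider the following integers.

Growth of sections:
\begin{enumerate}
\item $\max \{ k \in \mathbb{Z}_{\geq 0} \mid \limsup_{m \to \infty} m^{-k} h^{0}(X,\mathcal{O}_{X}(\lfloor mL \rfloor + A)) > 0 \}$.
\end{enumerate}

Volumes:
\begin{enumerate}
\setcounter{enumi}{1}
\item The largest $k$ for which there is a $C>0$ with $\vol(L+tA) > Ct^{n-k}$ for all $t>0$.
\item $\max \{ \dim W \mid \lim_{\epsilon \to 0} \vol_{X|W}(L + \epsilon A) > 0 \}$.
\item $\max \{ \dim W \mid \inf_{\phi} \vol_{\widetilde{W}}(P_{\sigma}(\phi^{*}L)|_{\widetilde{W}}) > 0 \}$, where $\phi$ runs over $W$-birational models and $\widetilde{W}$ is the strict transform.
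\end{enumerate}

Positive products:
\begin{enumerate}
\setcounter{enumi}{4}
\item $\max \{ k \in \mathbb{Z}_{\geq 0} \mid \langle L^{k} \rangle \neq 0 \}$.
\item $\max \{ \dim W \mid \langle L^{\dim W} \rangle_{X|W} > 0 \}$.
\end{enumerate}

Multiplicities:
\begin{enumerate}
\setcounter{enumi}{6}
\item The least $\dim W$ such that $\phi^{*}L - \epsilon E$ is pseudo-effective for no $\epsilon > 0$, where $\phi$ is the blow-up of $W$ and $\mathcal{O}(-E) = \phi^{-1}\mathcal{I}_{W} \cdot \mathcal{O}$. If $L$ is big this is defined to be $n$.
\end{enumerate}
Then
\begin{equation*}
(7) \; \leq \; (3) = (4) = (5) = (6) \; \leq \; (2) \; \leq \; (1),
\end{equation*}
and $(1)$--$(6)$ depend only on the numerical class of $L$.
\end{thrm}

Each of the three inequalities can be strict, so no other inequality between two of these quantities holds in general:
\begin{itemize}
\item $(7) < (5)$ for a nef divisor on an abelian surface (Example \ref{surface}).
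\item $(5) < (2)$ for an effective Cartier divisor on a smooth fourfold (Example \ref{fourfold}). Examples with $\mathbb{R}$-divisors are due to \cite{cp21}.
\item $(2) < (1)$ for a divisor constructed in \cite{flt23} (Example \ref{wehler}).
\end{itemize}

Most of Theorem \ref{main} is due to Lehmann. His arguments establish the three equalities and the inequalities $(7) \leq (5)$, $(5) \leq (2)$, and $(5) \leq (1)$, and the later accounts \cite{eckl16} and \cite{cp21} refer to his proofs. The inequality $(2) \leq (1)$ comes from the following estimate.

\begin{thrm} \label{sections}
In the setting of Theorem \ref{main} there is a constant $c > 0$ such that for every integer $p > n$
\begin{equation*}
c \, \vol(pL+A) \leq h^{0}(X,\mathcal{O}_{X}(\lfloor pL \rfloor + A)) \leq (2^{n}+n) \, \vol(pL+A).
\end{equation*}
\end{thrm}

Up to the constant, the upper bound is \cite{cp21} Lemma 3.3. We have not found the lower bound in this generality in the literature. It gives a positive answer to \cite{cp21} Question 3.4, and it shows that (1) and (2) differ only because the first uses a $\limsup$ and the second a $\liminf$.

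\subsection{Intuitive Description}

For each $m$ we construct a basepoint free divisor $M_{m}$ on a birational model of $X$. It lies below $mL + A$ and above the moving part of $mL + \eta A$, where $\eta > 0$ does not depend on $m$. Any measure of positivity that ignores base loci is therefore squeezed as $m$ grows. In particular the three numbers attached to $W$ in (3), (4), and (6) all equal
\begin{equation*}
\lim_{m \to \infty} \frac{M_{m}^{\dim W} \cdot W}{m^{\dim W}}.
\end{equation*}
The other comparisons become inequalities between ordinary intersection numbers. To count sections, we observe that $M_{m}^{n}$ is the $n$-th finite difference of the function $j \mapsto h^{0}(K + jM_{m})$.

The construction of $M_{m}$ is taken from the proof of Fujita's approximation theorem in \cite{del00}. It was adapted to restricted volumes in \cite{elmnp09}, and \cite{lehmann13} Section 3.1 uses similar divisors to approximate $P_{\sigma}$. Our arguments for $(5) = (6)$, $(5) \leq (2)$, and $(7) \leq (5)$ follow Lehmann's geometric ideas.

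The simplification comes from working with $M_{m}$ throughout. We do not need Fujita approximation for restricted volumes, the rules for cutting and pulling back positive products, or a separate reduction to smooth varieties. The finite difference replaces the longest step of \cite{lehmann13}, which relies on the differentiability of the volume and on lifting sections from subvarieties. Apart from basic properties of the invariants being compared, we use Kawamata--Viehweg vanishing and two textbook facts about multiplier ideals.

\subsection{Organization}

Section \ref{prelim} collects the definitions and the results we quote. Section \ref{approx} constructs the divisors $M_{m}$ and proves the limit formula. Section \ref{numdim} contains the proofs of Theorems \ref{main} and \ref{sections} and the examples.

\section{Preliminaries} \label{prelim}

Varieties are integral and projective over $\mathbb{C}$. Divisors are $\mathbb{R}$-Cartier $\mathbb{R}$-divisors, and $D \sim D'$ means that $D - D'$ is the divisor of a rational function. We write $h^{0}(X,D)$ for $h^{0}(X,\mathcal{O}_{X}(\lfloor D \rfloor))$. Throughout, $X$ is normal of dimension $n \geq 1$, $L$ is pseudo-effective, and $A$ is an ample Cartier divisor on $X$.

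\subsection{Base Loci}

Let $\mathbf{B}_{\mathbb{R}}(D)$ be the intersection of the supports of the effective divisors $\mathbb{R}$-linearly equivalent to $D$. The diminished base locus is
\begin{equation*}
\mathbf{B}_{-}(L) = \bigcup_{\epsilon > 0} \mathbf{B}_{\mathbb{R}}(L + \epsilon A).
\end{equation*}
It suffices to take $\epsilon = 1/j$ for $j \in \mathbb{Z}_{>0}$, so this is a countable union of proper closed subsets. In particular $X$ itself is eligible.

\subsection{$W$-Birational Models}

A \emph{model} is a birational morphism $Y \to X$ from a smooth variety. It is \emph{$W$-birational} if it is an isomorphism over the generic point of $W$. Any two $W$-birational models are dominated by a third on which the strict transform $\widetilde{W}$ is smooth. We omit pullbacks from the notation, and in intersection numbers we write $W$ for $\widetilde{W}$.

On a $W$-birational model, $D \geq_{W} 0$ means that $D$ is effective and its support does not contain $\widetilde{W}$. We write $D \preceq_{W} D'$ if $D' - D$ is numerically equivalent to the sum of a nef divisor and a divisor $\geq_{W} 0$.

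We freely use the basic properties of the volume (\cite{lazarsfeld04} Section 2.2.C). It is a continuous, homogeneous, birationally invariant function of the numerical class. It does not decrease when a pseudo-effective class is added, and on nef classes it is the top self-intersection.

\begin{lem} \label{monotone}
Let $d = \dim W$.
\begin{enumerate}
\item[(a)] If $D \preceq_{W} D'$, then $\vol_{\widetilde{W}}(D|_{\widetilde{W}}) \leq \vol_{\widetilde{W}}(D'|_{\widetilde{W}})$.
\item[(b)] If $N_{i} \preceq_{W} N_{i}'$ are nef, then $N_{1} \cdots N_{d} \cdot W \leq N_{1}' \cdots N_{d}' \cdot W$.
\end{enumerate}
\end{lem}

\begin{proof}
The differences restrict to pseudo-effective classes on $\widetilde{W}$. This gives (a), and (b) follows by changing one factor at a time.
\end{proof}

\subsection{Restricted Volume}

Suppose $W \not\subset \Sing(X)$ has dimension $d$. Let $h^{0}(X|W,D)$ be the dimension of $H^{0}(X,\mathcal{O}_{X}(\lfloor D \rfloor))$ modulo the sections vanishing at the generic point of $W$, and set
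\begin{equation*}
\vol_{X|W}(D) = \limsup_{l \to \infty} \frac{h^{0}(X|W,lD)}{l^{d}/d!}.
\end{equation*}
Sections are rational functions $f$ with $\mathrm{div}(f) + D \geq 0$. Thus $h^{0}(X|W,D)$ is unchanged by pullback to a $W$-birational model, and it does not decrease when we add a divisor linearly equivalent to one that is $\geq_{W} 0$.

If $\epsilon < \epsilon'$, then $\lfloor l(L+\epsilon' A) \rfloor - \lfloor l(L + \epsilon A) \rfloor$ is the sum of $\lfloor l(\epsilon' - \epsilon) \rfloor A$ and one of finitely many Weil divisors, so its sheaf is globally generated for $l \gg 0$. Hence $\vol_{X|W}(L+\epsilon A)$ is non-decreasing in $\epsilon$ and the limit in (3) exists.

\subsection{Divisorial Zariski Decomposition}

Let $D$ be a pseudo-effective divisor and $H$ an ample divisor on a smooth variety. The coefficient of $N_{\sigma}(D)$ along a prime divisor $\Gamma$ is
\begin{equation*}
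\lim_{\epsilon \to 0^{+}} \inf \{ \mult_{\Gamma} \Delta \mid 0 \leq \Delta \sim_{\mathbb{R}} D + \epsilon H \},
\end{equation*}
and $P_{\sigma}(D) = D - N_{\sigma}(D)$. We need only the first properties of this construction (\cite{nakayama04} Section III.1; see also \cite{elmnp06} Section 3).
\begin{enumerate}
\item[(Z1)] $N_{\sigma}$ is a homogeneous, subadditive function of the numerical class. It vanishes on nef classes, and $N_{\sigma}(D) \leq D$ if $D$ is effective.
\item[(Z2)] If $N$ is nef, then $N_{\sigma}(D + \epsilon N) \to N_{\sigma}(D)$ as $\epsilon \to 0^{+}$.
\item[(Z3)] If $D$ is a big $\mathbb{Z}$-divisor, the coefficient of $N_{\sigma}(D)$ along $\Gamma$ is the infimum of $\frac{1}{l} \mult_{\Gamma} \Delta$ over $l \geq 1$ and $\Delta \in |lD|$.
\end{enumerate}
If $W$ is eligible, each $L + \epsilon A$ is $\mathbb{R}$-linearly equivalent to a divisor $\geq_{W} 0$. So (Z1) and (Z2) give
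\begin{enumerate}
\item[(Z4)] $N_{\sigma}(\phi^{*}L) \geq_{W} 0$ on every $W$-birational model $\phi$.
\end{enumerate}

\subsection{The Restricted Positive Product}

We recall the definition from \cite{bfj09}, in the form used by \cite{lehmann13}. Let $W$ be eligible of dimension $d$, let $0 \leq k \leq d$, and let $\epsilon > 0$. Consider nef divisors $N_{1},\ldots,N_{k}$ on a $W$-birational model $\phi$ such that each $L + \epsilon A - N_{i}$ is a $\mathbb{Q}$-divisor $\geq_{W} 0$. The numerical classes $\phi_{*}(N_{1} \cdots N_{k} \cdot \widetilde{W})$ form a directed set for the pseudo-effective order, and they increase to a limit $\langle (L+\epsilon A)^{k} \rangle_{X|W}$. In particular
\begin{equation} \label{supformula}
\langle (L+\epsilon A)^{k} \rangle_{X|W} \cdot A^{d-k} = \sup \; N_{1} \cdots N_{k} \cdot A^{d-k} \cdot W.
\end{equation}
The class $\langle L^{k} \rangle_{X|W}$ is the limit as $\epsilon \to 0^{+}$, and $\langle L^{k} \rangle = \langle L^{k} \rangle_{X|X}$.

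A pseudo-effective cycle class on a projective variety vanishes if its degree with respect to an ample divisor is zero (\cite{fl17} Theorem 1.4). Thus $\langle L^{k} \rangle \neq 0$ if and only if $\langle L^{k} \rangle \cdot A^{n-k} > 0$.

\subsection{Multiplier Ideals}

\begin{thrm}[\cite{lazarsfeld04}, Theorem 11.1.8, Corollaries 11.2.4 and 11.2.13] \label{multiplier}
Let $D$ be a big $\mathbb{Z}$-divisor and $H$ a very ample divisor on a smooth variety $Y$ of dimension $n$. The asymptotic multiplier ideal $\mathcal{J} = \mathcal{J}(\Vert D \Vert)$ has the following properties.
\begin{enumerate}
\item[(a)] The base ideal of $|lD|$ is contained in $\mathcal{J}^{l}$ for every $l \geq 1$.
\item[(b)] $\mathcal{O}_{Y}(K_{Y} + (n+1)H + D) \otimes \mathcal{J}$ is globally generated.
\end{enumerate}
\end{thrm}

\section{Basepoint Free Approximations} \label{approx}

In this section we construct the divisors $M_{m}$ and show that they compute the numbers appearing in (3)--(6).

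\subsection{Definition and Basic Properties}

Fix a resolution $\pi: X' \to X$ that is an isomorphism over the smooth locus. Set $K = K_{X'}$ and $L_{m} = \lfloor m\pi^{*}L \rfloor$. Let $\mathcal{U}$ be the compact set of divisors supported on $\Supp(\pi^{*}L)$ with coefficients in $[-1,1]$. Choose a very ample divisor $H$ on $X'$ such that $K + H$ is very ample and $H + U$ is ample for all $U \in \mathcal{U}$. Set
\begin{equation*}
B = K + (n+2)H, \qquad D_{m} = L_{m} + H.
\end{equation*}

\begin{defn} \label{suffample}
We say that $A$ is \emph{sufficiently ample} if it is very ample and $\pi_{*}\mathcal{O}_{X'}(T) \otimes \mathcal{O}_{X}(A)$ is globally generated for
\begin{equation*}
T = -B-2H \quad \textrm{and for} \quad T = L_{r} - K - (n+1)(B+H), \quad 0 \leq r \leq n.
\end{equation*}
\end{defn}

This holds for all large multiples of any ample divisor, and it persists when a basepoint free divisor is added. Fix such an $A$. By compactness there is an $\eta \in (0,1]$ such that $H + U - \eta A$ is ample on $X'$ for all $U \in \mathcal{U}$. In particular
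\begin{equation} \label{eta}
D_{m} - (mL + \eta A) \textrm{ is ample on } X' \textrm{ for every } m \geq 1,
\end{equation}
and so $D_{m}$ is big.

\begin{defn}
Let $Y_{m} \to X'$ be a log resolution of $\mathcal{J}_{m} = \mathcal{J}(\Vert D_{m} \Vert)$ that is an isomorphism wherever $\mathcal{J}_{m}$ is trivial. Write $\mathcal{J}_{m} \cdot \mathcal{O}_{Y_{m}} = \mathcal{O}_{Y_{m}}(-F_{m})$ and define
\begin{equation*}
M_{m} = D_{m} + B - F_{m}.
\end{equation*}
\end{defn}

\begin{prop} \label{basic}
Let $m \geq 1$ and let $W$ be eligible.
\begin{enumerate}
\item[(a)] $Y_{m}$ is a $W$-birational model and $F_{m} \geq_{W} 0$.
\item[(b)] $|M_{m}|$ is basepoint free and maps $\widetilde{W}$ birationally onto its image. In particular $M_{m}$ is big and nef.
\item[(c)] $mL + A \sim M_{m} + R + G$ for some nef divisor $R \geq_{W} 0$ and some $\mathbb{Z}$-divisor $G \geq_{W} 0$.
\item[(d)] Let $0 \leq t \leq \eta$. Then $M_{m} + F_{m} - (mL + tA)$ is nef, and on any model dominating $Y_{m}$ we have $F_{m} \leq N_{\sigma}(mL + tA)$. Consequently $F_{m} \leq \Delta$ for each effective $\Delta$ on such a model with $mL + tA - \Delta$ nef.
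\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eta} and the assumption $W \not\subset \mathbf{B}_{-}(L)$, there are rational functions $f_{i}$ and real numbers $a_{i}$ with $D_{m} + \sum a_{i} \, \mathrm{div}(f_{i}) \geq_{W} 0$. This condition is a finite system of linear equations and inequalities in the $a_{i}$ with integer coefficients, so it has a rational solution. Thus some member of some $|lD_{m}|$ does not contain $\widetilde{W}$. By Theorem \ref{multiplier}(a), $\mathcal{J}_{m}$ is trivial at the generic point of $\widetilde{W}$.

(b) By Theorem \ref{multiplier}(b), $M_{m} - H$ is basepoint free. The claim follows from (a) since $H$ is very ample on $X'$. For bigness, take $W = X$.

(c) Since $W \not\subset \Sing(X)$, Definition \ref{suffample} provides $G' \in |A - B - 2H|$ on $X'$ with $G' \geq_{W} 0$. Choose $H' \in |H|$ with $H' \geq_{W} 0$, and set
\begin{equation*}
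G = F_{m} + G', \qquad R = H' + (mL - L_{m}).
\end{equation*}
Then $M_{m} + R + G \sim mL + A$. The divisor $R$ is ample on $X'$, and $R \geq_{W} 0$ because $W \not\subset \Supp(L)$.

(d) The divisor $D_{m} - (mL + tA)$ is nef by \eqref{eta}, and adding $B$ gives the first claim. By Theorem \ref{multiplier}(a) every member of $|lD_{m}|$ contains $lF_{m}$. Hence (Z3) and (Z1) give
\begin{equation*}
F_{m} \leq N_{\sigma}(D_{m}) \leq N_{\sigma}(mL + tA) \leq N_{\sigma}(\Delta) \leq \Delta. \qedhere
\end{equation*}
\end{proof}

\subsection{The Limit Formula}

\begin{thrm} \label{limit}
Let $W$ be eligible of dimension $d$. For $0 \leq k \leq d$ we have
\begin{equation*}
\langle L^{k} \rangle_{X|W} \cdot A^{d-k} = \lim_{m \to \infty} \frac{M_{m}^{k} \cdot A^{d-k} \cdot W}{m^{k}}.
\end{equation*}
If $\delta(W)$ denotes this number for $k = d$, then
\begin{equation*}
\delta(W) = \lim_{\epsilon \to 0} \vol_{X|W}(L + \epsilon A) = \inf_{\phi} \vol_{\widetilde{W}}(P_{\sigma}(\phi^{*}L)|_{\widetilde{W}}).
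\end{equation*}
\end{thrm}

\begin{proof}
Set $a_{m} = m^{-k} M_{m}^{k} \cdot A^{d-k} \cdot W$. In each of the three cases, one bound comes from Proposition \ref{basic}(d) and the other from the divisors $R$ and $G$ of Proposition \ref{basic}(c).

\bigskip

\emph{Positive products.} It suffices to show that
\begin{equation*}
\langle (L + \tfrac{\eta}{m} A)^{k} \rangle_{X|W} \cdot A^{d-k} \leq a_{m} \leq \langle (L + \tfrac{1}{m} A)^{k} \rangle_{X|W} \cdot A^{d-k}.
\end{equation*}
Suppose that $N_{i}$ is nef and $E_{i} = L + \frac{\eta}{m}A - N_{i} \geq_{W} 0$ on a $W$-birational model, which we may assume dominates $Y_{m}$. By Proposition \ref{basic}(d), in the expression
\begin{equation*}
M_{m} - mN_{i} = (mE_{i} - F_{m}) + (M_{m} + F_{m} - mL - \eta A)
\end{equation*}
the first term is $\geq_{W} 0$ and the second is nef. Thus $N_{i} \preceq_{W} \frac{1}{m}M_{m}$, and the left inequality follows from \eqref{supformula} and Lemma \ref{monotone}. For the right inequality, apply \eqref{supformula} with every $N_{i}$ equal to the nef divisor $L + \frac{1}{m}(A - G) \equiv \frac{1}{m}(M_{m} + R)$.

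\bigskip

\emph{Restricted volumes.} From now on $k = d$. It suffices to show that
\begin{equation} \label{squeeze}
\vol_{X|W}(L + \tfrac{\eta}{m} A) \leq a_{m} \leq \vol_{X|W}(L + \tfrac{1}{m} A).
\end{equation}
Fix $m$, and for $l \gg 0$ put $q = \lceil l/m \rceil$. The $\mathbb{Z}$-divisor $qD_{m} - \lfloor l(L + \frac{\eta}{m}A) \rfloor$ on $X'$ differs by a bounded class from $l/m$ times the ample divisor \eqref{eta}. It therefore has the form $K + (n+1)H + (\textrm{ample})$, so it is basepoint free by Kodaira vanishing and Castelnuovo--Mumford regularity. Moreover, all sections of $qD_{m}$ vanish along $qF_{m} \geq_{W} 0$, and $B$ is basepoint free. Hence
\begin{equation*}
h^{0}(X|W, l(L + \tfrac{\eta}{m}A)) \leq h^{0}(X'|\widetilde{W}, qD_{m}) \leq h^{0}(Y_{m}|\widetilde{W}, qM_{m}).
\end{equation*}
On the other hand, $R + G \geq_{W} 0$ implies that for every $q \geq 1$
\begin{equation*}
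h^{0}(Y_{m}|\widetilde{W}, qM_{m}) \leq h^{0}(X|W, qm(L + \tfrac{1}{m}A)).
\end{equation*}
So \eqref{squeeze} follows once we know that
\begin{equation*}
h^{0}(Y_{m}|\widetilde{W}, qM_{m}) = (M_{m}^{d} \cdot W) \, \frac{q^{d}}{d!} + o(q^{d}).
\end{equation*}
The upper estimate is asymptotic Riemann--Roch for the nef divisor $M_{m}|_{\widetilde{W}}$. For the lower estimate, the left side is at least the Hilbert function of the image of $\widetilde{W}$ under $|M_{m}|$. This image has degree $M_{m}^{d} \cdot W$ by Proposition \ref{basic}(b).

\bigskip

\emph{Positive parts.} On a $W$-birational model $\phi$ dominating $Y_{m}$, write
\begin{equation*}
M_{m} - mP_{\sigma}(\phi^{*}L) = (mN_{\sigma}(\phi^{*}L) - F_{m}) + (M_{m} + F_{m} - mL).
\end{equation*}
By Proposition \ref{basic}(d) and (Z4), the first term is $\geq_{W} 0$ and the second is nef. By Lemma \ref{monotone} the infimum in the statement is at most $a_{m}$ for every $m$, so it is at most $\delta(W)$.

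Conversely, fix a $W$-birational model $\phi: Y \to X$ and let $N = N_{\sigma}(\phi^{*}(mL + A))$. We pull $N$ back to a $W$-birational model dominating both $Y$ and $Y_{m}$. For $M' \in |M_{m}|$, the effective divisor $M' + R + G \sim mL + A$ is the pullback of its pushforward to $Y$, so it contains $N$ by (Z1). Since $M'$ can be chosen to have no component in common with $N$, we find that $R + G - N \geq_{W} 0$. Thus $M_{m} \preceq_{W} mL + A - N$, and Lemma \ref{monotone} gives
\begin{equation*}
a_{m} \leq \vol_{\widetilde{W}}\big( P_{\sigma}(\phi^{*}(L + \tfrac{1}{m}A))|_{\widetilde{W}} \big).
\end{equation*}
The right side is computed on the fixed model $Y$. By (Z2) and the continuity of the volume, letting $m \to \infty$ yields $\delta(W) \leq \vol_{\widetilde{W}}(P_{\sigma}(\phi^{*}L)|_{\widetilde{W}})$.
\end{proof}

\section{The Numerical Dimension} \label{numdim}

Before turning to the proofs, we show that the seven quantities can differ even for a nef divisor on a surface. The possibility that (7) is smaller than the others was raised in \cite{eckl16} Section 2.9.

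\begin{exmple} \label{surface}
Let $S = \mathbb{C}^{2}/\mathbb{Z}[i]^{2}$. Numerical classes on $S$ are Hermitian $2 \times 2$ matrices $T$, and the classes of line bundles are those with entries in $\mathbb{Z}[i]$. The self-intersection of $T$ is $2 \det T$. The nef and pseudo-effective cones both consist of the positive semidefinite matrices, and a line bundle with positive definite class $T$ has $h^{0} = \det T$.

The matrix $g = \left( \begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix} \right)$ defines an automorphism of $S$ and has a real eigenvector $v$ with eigenvalue $\lambda > 1$. Let $L$ have class $vv^{t}$, so that $g^{*}L \equiv \lambda^{2}L$. Since $L$ is nef with $L \not\equiv 0$ and $L^{2} = 0$, we have $(2) = (5) = 1$.

Let $s(L)$ be the largest $\epsilon \geq 0$ such that $L - \epsilon E$ is pseudo-effective on the blow-up of a point. It is finite, and it is independent of the point because translations preserve numerical classes. Therefore $s(L) = s(g^{*}L) = \lambda^{2}s(L)$. This forces $s(L) = 0$, so $(7) = 0$.
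\end{exmple}

\subsection{Sections and Volumes}

\begin{proof}[Proof of Theorem \ref{sections}:]
Write $p = (n+1)m + r$ with $m \geq 1$ and $0 \leq r \leq n$, and let $\lambda = \max\{ 2(n+1), 1/\eta \}$. Then $\lambda(mL + \eta A) - (pL + A)$ is pseudo-effective, so \eqref{squeeze} for $W = X$ gives
\begin{equation*}
\vol(pL + A) \leq \lambda^{n} \, \vol(mL + \eta A) \leq \lambda^{n} M_{m}^{n}.
\end{equation*}

The polynomial $\chi(j) = \chi(Y_{m}, K_{Y_{m}} + jM_{m})$ has leading term $M_{m}^{n} j^{n}/n!$. For $j \geq 1$ it equals $h^{0}(Y_{m},K_{Y_{m}} + jM_{m})$ by Kawamata--Viehweg vanishing. As $|M_{m}|$ is non-empty, $0 \leq \chi(1) \leq \ldots \leq \chi(n+1)$. Taking the $n$-th finite difference,
\begin{equation*}
M_{m}^{n} = \sum_{i=0}^{n} (-1)^{n-i} \binom{n}{i} \chi(i+1) \leq 2^{n} \chi(n+1).
\end{equation*}
Now push forward to $X'$ and add a member of $|A + L_{r} - K - (n+1)(B+H)|$, which exists by Definition \ref{suffample}. We obtain
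\begin{align*}
\chi(n+1) & \leq h^{0}(X', K + (n+1)(L_{m} + H + B)) \\
& \leq h^{0}(X', (n+1)L_{m} + L_{r} + A) \leq h^{0}(X, pL + A).
\end{align*}
This proves the lower bound with $c = (2\lambda)^{-n}$.

In particular $|L_{p} + A|$ is non-empty, so $D = L_{p} + 2A$ defines a birational map from $X'$ onto a non-degenerate $n$-fold in a projective space of dimension $h^{0}(X',D) - 1$. The degree of such a variety is at least $h^{0}(X',D) - n$. Its Hilbert function is bounded by $h^{0}(X',lD)$, so its degree is at most $\vol(D)$. Hence
\begin{equation*}
h^{0}(X,pL + A) \leq h^{0}(X',D) \leq \vol(D) + n \leq 2^{n} \vol(pL + A) + n.
\end{equation*}
The upper bound follows since $\vol(pL + A) \geq A^{n} \geq 1$.
\end{proof}

\subsection{Comparing the Definitions}

\begin{proof}[Proof of Theorem \ref{main}:]
By Theorem \ref{limit} for $W = X$,
\begin{equation*}
e_{k} := \langle L^{k} \rangle \cdot A^{n-k} = \lim_{m \to \infty} m^{-k} M_{m}^{k} \cdot A^{n-k}.
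\end{equation*}
Let $\nu$ be the value of (5), that is, the largest $k$ with $e_{k} > 0$.

Let $V_{0}$ be an eligible point and let $V_{n} = X$. For $0 < k < n$ let $V_{k}$ be the intersection of $n-k$ very general members of $|A|$. We apply Bertini's theorem on $X$ and on the countably many $Y_{m}$. It shows that $V_{k}$ is an eligible subvariety whose scheme-theoretic preimage in each $Y_{m}$ is integral, hence equal to its strict transform. Thus $\delta(V_{k}) = e_{k}$ for $k \geq 1$, while $\delta(V_{0}) = 1$. In particular $\delta(V_{\nu}) > 0$.

\bigskip

$(3) = (4) = (6)$. By Theorem \ref{limit}, each is the largest dimension of an eligible $W$ with $\delta(W) > 0$.

\bigskip

$(5) = (6)$. The subvariety $V_{\nu}$ shows that $(5) \leq (6)$. Conversely, let $W$ be eligible of dimension $k$ and choose $j$ so that $\mathcal{I}_{W}(jA)$ is globally generated. Construct subvarieties $X = Z_{n} \supset \ldots \supset Z_{k} = W$ as follows: intersect $Z_{i}$ with a member of $|jA|$ containing $W$ but not $Z_{i}$, and let $Z_{i-1}$ be a component of the intersection that contains $W$. Each $Z_{i}$ is eligible of dimension $i$. On $Y_{m}$, the chosen member cuts out an effective divisor on $\widetilde{Z}_{i}$ having $\widetilde{Z}_{i-1}$ as a component. Since $M_{m}$ and $A$ are nef,
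\begin{equation*}
M_{m}^{k} \cdot A^{i-1-k} \cdot Z_{i-1} \leq j \, M_{m}^{k} \cdot A^{i-k} \cdot Z_{i}.
\end{equation*}
Combining these inequalities and passing to the limit gives $\delta(W) \leq j^{n-k}e_{k}$. Thus $(6) \leq (5)$.

\bigskip

$(5) \leq (2)$. Fix $t > 0$. For $m > 1/t$, Proposition \ref{basic}(c) gives
\begin{equation*}
\vol(L + tA) \geq \left( \tfrac{1}{m}M_{m} + (t - \tfrac{1}{m})A \right)^{n} \geq (t - \tfrac{1}{m})^{n-\nu} \, m^{-\nu} M_{m}^{\nu} \cdot A^{n-\nu}.
\end{equation*}
In the limit, $\vol(L + tA) \geq e_{\nu}t^{n-\nu}$.

\bigskip

$(2) \leq (1)$. If $\vol(L + tA) > Ct^{n-k}$ for all $t>0$, then $\vol(pL + A) > Cp^{k}$ for all $p \geq 1$. Now apply the lower bound of Theorem \ref{sections}.

\bigskip

$(7) \leq (5)$. Theorem \ref{limit} shows that $e_{n} = \vol(L)$. If $L$ is big, both sides are therefore $n$. Otherwise $\nu < n$. Set $W = V_{\nu}$, and suppose for a contradiction that $L - \epsilon E$ is pseudo-effective on the blow-up of $W$ for some $\epsilon > 0$.

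Fix $m$. On a resolution of this blow-up, $m(L - \epsilon E) + \eta A$ is big, hence $\mathbb{R}$-linearly equivalent to an effective divisor. Adding $m\epsilon E$ and pushing forward, we get an effective $\Delta \sim_{\mathbb{R}} mL + \eta A$ on $X$ with multiplicity at least $m\epsilon$ at the generic point of $W$. Let $\Delta' = \Delta - F_{m}$ on $Y_{m}$. By Proposition \ref{basic}(a) and (d),
\begin{equation*}
\Delta' \geq 0, \qquad \mult_{\widetilde{W}} \Delta' \geq m\epsilon, \qquad M_{m} - \Delta' \textrm{ is nef}.
\end{equation*}

The members of $|A|$ containing $W$ pull back to a linear system on $Y_{m}$ with base locus $\widetilde{W}$. A general member thus contains no given subvariety of dimension greater than $\nu$. Cutting successively by $n - \nu - 1$ general members, we obtain an effective $(\nu+1)$-cycle $V$ of class $A^{n-\nu-1}$ whose support contains $\widetilde{W}$ and which has no component in $\Supp(\Delta')$. So $\Delta' \cdot V$ is an effective cycle, and the coefficient of $\widetilde{W}$ in it is at least $\mult_{\widetilde{W}} \Delta'$. Therefore
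\begin{equation*}
M_{m}^{\nu+1} \cdot A^{n-\nu-1} \geq M_{m}^{\nu} \cdot \Delta' \cdot V \geq m\epsilon \, M_{m}^{\nu} \cdot W.
\end{equation*}
Dividing by $m^{\nu+1}$ and letting $m \to \infty$ gives $e_{\nu+1} \geq \epsilon \, \delta(W) > 0$, contradicting the definition of $\nu$.

\bigskip

Finally, \eqref{supformula} shows that $\nu$ is unchanged when $L$ is replaced by a numerically equivalent divisor, and (4) shows that it is independent of $A$. The quantity (2) depends only on the function $t \mapsto \vol(L + tA)$ up to bounded factors, and by Theorem \ref{sections} so does (1). This function is a numerical invariant of $L$. Changing $A$ alters it by a bounded factor, since $\vol(L + tA') \leq b^{n} \vol(L + tA)$ whenever $b \geq 1$ and $bA - A'$ is ample.
\end{proof}

\subsection{Further Examples}

The next example uses bundles over an abelian surface, a construction that goes back to \cite{cutkosky86}; see also \cite{nakayama04} Section IV.2.

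\begin{exmple} \label{fourfold}
Let $S$ be the surface of Example \ref{surface}. Choose $\mathbb{Z}$-divisors $T_{0}$, $T_{1}$, $T_{2}$, $\Theta$ on $S$ with respective classes
\begin{equation*}
\begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix}, \quad
\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \quad
\begin{pmatrix} 0 & i \\ -i & 0 \end{pmatrix}, \quad
\begin{pmatrix} 1 & 0 \\ 0 & 1 \end{pmatrix},
\end{equation*}
where $T_{0}$ and $\Theta$ are effective. Let $f: X \to S$ be the fiber product of the bundles $\mathbb{P}(\mathcal{O} \oplus \mathcal{O}(T_{1}))$ and $\mathbb{P}(\mathcal{O} \oplus \mathcal{O}(T_{2}))$. Each factor has two distinguished sections, and we let $Z$ be the sum of their four preimages in $X$. For an integer $a \geq 0$ and a $\mathbb{Z}$-divisor $D$ on $S$,
\begin{equation*}
H^{0}(X, aZ + f^{*}D) = \bigoplus_{|j_{1}|,|j_{2}| \leq a} H^{0}(S, D + j_{1}T_{1} + j_{2}T_{2}).
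\end{equation*}
The summand indexed by $j = j_{1} + ij_{2} \in \mathbb{Z}[i]$ vanishes to orders $a \pm j_{1}$ and $a \pm j_{2}$ along the components of $Z$.

Set $L = Z + f^{*}T_{0}$. As $Z$ is $f$-ample, we may take $A = aZ + bf^{*}\Theta$ for suitable positive integers $a$ and $b$. The summands of $H^{0}(X,mL + A)$ correspond to the classes
\begin{equation*}
\begin{pmatrix} m+b & j \\ \bar{j} & b \end{pmatrix}.
\end{equation*}
Only the $O(m)$ indices with $|j|^{2} \leq b(m+b)$ contribute. By adding $\Theta$ we see that each contributes at most $(m+b+1)(b+1)$. For large $m$, every index with $|j|^{2} \leq bm/2$ occurs and contributes at least $bm/2$. Thus $h^{0}(X,mL+A)$ lies between two positive multiples of $m^{2}$. By Theorem \ref{sections} and monotonicity in $t$, the function $\vol(L+tA)$ lies between two positive multiples of $t^{2}$ for $0 < t \leq 1$. It is at least $t^{4}$ for all $t$, so $(1) = (2) = 2$.

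In the same way, the indices contributing to $l(mL + A)$ satisfy $|j| \leq l\sqrt{b(m+b)}$. By (Z3),
\begin{equation*}
N_{\sigma}(L + \tfrac{1}{m}A) \geq \left( 1 - \tfrac{1}{m}\sqrt{b(m+b)} \right) Z.
\end{equation*}
Hence $N_{\sigma}(L) \geq Z$ by (Z2), and equality holds by (Z1). So $P_{\sigma}(L) = f^{*}T_{0}$ is nef with square zero, which gives $(4) \leq 1$. Since \eqref{supformula} shows that $\langle L \rangle \cdot A^{3} \geq f^{*}T_{0} \cdot A^{3} > 0$, we conclude that $(5) = 1$.
\end{exmple}

\begin{rmk}
In Example \ref{fourfold}, the value of (1) drops from $2$ to $1$ when $L$ is replaced by $P_{\sigma}(L)$. Using only one of the two bundles gives a Cartier divisor on a threefold for which $h^{0}(mL + A)$ grows like $m^{3/2}$. This is the rate found in \cite{lesieutre22} for an $\mathbb{R}$-divisor on a Calabi--Yau threefold.
\end{rmk}

\begin{exmple}[\cite{flt23}, Theorem 1.3.1 and Section 1.5] \label{wehler}
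For $N \geq 3$, a general hypersurface of degree $(2,\ldots,2)$ in $(\mathbb{P}^{1})^{N+1}$ carries a pseudo-effective divisor for which $(2) = \lfloor N/2 \rfloor$ and $(1) \geq N-2$. Thus $(2) < (1)$ when $N \geq 5$.
\end{exmple}

\begin{rmk}
The examples contradict two steps in the proof of \cite{lehmann13} Theorem 6.2. First, the two arguments comparing volume growth with the positive product both prove, in our numbering, $(5) \leq (2)$. Second, (7) is identified with Nakayama's $\kappa_{\nu}$, which fails because a linear image of a closed cone need not be closed (\cite{eckl16} Section 2.9). Replacing (7) by $\kappa_{\nu}$ does not restore the equalities. It moves this term to the other end of the chain, since $(1) \leq \kappa_{\nu}$ by \cite{nakayama04} Proposition V.2.22, and \cite{lesieutre22} shows that this inequality can also be strict.
\end{rmk}

\end{document}
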